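\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Um}{\mathrm{Um}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\BC}{\mathbb C}
\newcommand{\BT}{\mathbb T}
\newcommand{\zs}{\langle s\rangle}

\begin{document}
\begin{center}
{\large\bf Optimal stability bounds over overrings of polynomial rings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\bf Abstract:} Let $A$ be a commutative Noetherian ring of dimension $d$, let $C$ be $A$ or a birational overring of $A[T]$, and let $R=C[Y_1,\ldots,Y_m,\frac1{f_1\cdots f_m}]$ with arbitrary $f_i\in A[Y_i]$. We prove:

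$(i)$ Every projective $R$-module of rank $>d$ has a unimodular element (\ref{split}).

$(ii)$ $\EL^1(R\oplus P)$ is transitive on $\Um(R\oplus P)$ for $P$ projective of rank $\geq\max\{2,d+1\}$ (\ref{cancel}).

$(iii)$ $\GL_r(R)/E_r(R)\to K_1(R)$ is bijective for $r\geq\max\{3,d+2\}$ (\ref{K1}).

$(iv)$ If $d\geq1$ and birational overrings are taken in $n\geq 1$ variables, the same holds with $d+n-1$ in place of $d$, and each bound is optimal (\ref{many}, \ref{sharp}).

Part $(i)$ answers a question of Keshari and Sarwar. Part $(iv)$ settles a question of Dhorajia and Keshari: the answer is positive exactly when $n\leq1$ or $d=0$.
}

\section{Introduction}

Rings are commutative, $A$ is a Noetherian ring of dimension at most $d$, and projective modules are finitely generated of constant rank. A {\it birational overring} of $A[T]$ is a ring between $A[T]$ and its total quotient ring. With the notation recalled in Section 2, we call a ring $R$ {\it $\delta$-stable} if the following hold.

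(S1) Projective $R$-modules of rank $\geq\delta+1$ have a unimodular element.

(S2) If $P$ is projective of rank $\geq\max\{2,\delta+1\}$, then $\EL^1(R\oplus P)$ is transitive on $\Um(R\oplus P)$. Hence projective modules of rank $\geq \delta+1$ are cancellative.

(S3) The map $\Phi_r:\GL_r(R)/E_r(R)\to K_1(R)$ is surjective for $r\geq\max\{2,\delta+1\}$ and bijective for $r\geq\max\{3,\delta+2\}$.

\smallskip
The ring $A$ is $d$-stable by Serre, Bass and Vaserstein \cite{Bass,Vas}. After the work of Plumstead \cite{Pl}, Bhatwadekar--Roy \cite{BRoy} and Rao \cite{R88} on polynomial rings, the Laurent polynomial rings over $A$ were shown to satisfy (S1) by Bhatwadekar--Lindel--Rao \cite{BLR} and (S2) by Lindel \cite{Lin}, with $\delta=d$. For these rings (S3) is due to Suslin \cite{Su}.

Let $C$ be a birational overring of $A[T]$. Rao \cite{R82} proved (S1) and cancellation for $C$, and Bhatwadekar \cite{Bh} proved (S1) for $C[X_1,\ldots,X_l]$. For reduced $A$, Bhatwadekar and Rao \cite[Proposition 3.7]{BRao} proved that free modules of rank $>d$ over Laurent polynomial rings over $C$ are cancellative.

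Dhorajia and Keshari \cite{DK} considered $A[X_1,\ldots,X_l,Y_1,\ldots,Y_m,\frac1{f_1\cdots f_m}]$ with $f_i\in A[Y_i]$. They proved (S2) and the surjectivity in (S3), and they obtained injectivity when the $f_i$ are monic. They also stated (S1) for $A$ affine over a field. The proof of that statement uses that an ideal of height $>d$ which is comaximal with $s\in A$ meets $1+sA$. This fails for $A=k[s]$ and the ideal $(sX_1-1,X_2)$, so we do not rely on it.

The closest later results are these. Keshari and Lokhande \cite{KL}, motivated by a theorem of Gabber, extended (S2) to the case where polynomials in linear forms over a subfield are inverted. They also proved injectivity of $\Phi_r$, and cancellation with $C$ in place of $A$, assuming that the polynomials are monic and the forms independent. Keshari and Sarwar \cite{KS} proved (S1) for Laurent polynomial rings over $A[T,1/f]$ with $f$ monic. They asked whether $A[T,1/f]$ may be replaced by any $C$ \cite[Question 1.1]{KS}.

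Our first result contains all of these (\ref{K1}, \ref{split}, \ref{cancel}).

\medskip\noindent{\bf Theorem A.} {\it Let $C$ be $A$ or a birational overring of $A[T]$. Let $\ell_1,\ldots,\ell_\nu$ be linear forms in $Y_1,\ldots,Y_m$ over $A$ such that every minor of their coefficient matrix is zero or a unit, and let $f_1,\ldots,f_\nu\in A[Z]$ be arbitrary. Then
$$R=C\Big[Y_1,\ldots,Y_m,\frac1{f_1(\ell_1)\cdots f_\nu(\ell_\nu)}\Big]$$
is $d$-stable.}

\medskip
The condition on minors holds if the $\ell_j$ are variables, or if their coefficients lie in a subfield of $A$.

Dhorajia and Keshari also introduced rings of type $A\{d,l,m,n\}$, in which birational overrings are taken in $n$ variables (\ref{type}). At the end of \cite[Section 3]{DK} they asked whether projective modules of rank $\geq\max\{2,d+1\}$ over these rings satisfy the conclusions of (S1) and (S2). We determine the exact bound (\ref{many}, \ref{sharp}).

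\medskip\noindent{\bf Theorem B.} {\it Put $\delta=d+n-1$ if $d,n\geq1$, and $\delta=d$ otherwise. Every ring of type $A\{d,l,m,n\}$ is $\delta$-stable. For all $d\geq1$ and all $l,m,n$ there is such a ring $R$, with $A$ an affine domain over a field, for which (S1) and (S2) fail in rank $\delta$, $\Phi_\delta$ is not surjective, and $\Phi_{\delta+1}$ is not injective. If $\delta\geq2$, then $R^\delta$ is not cancellative.}

\medskip
The proofs of (S1) in \cite{BLR,KS} use changes of variables to produce monic polynomials. These are not available once a general $f_i(Y_i)$ is inverted for every $i$. We prove instead a transitivity theorem over $R_{s(1+sR)}$, for $s\in A$, which holds already for columns of length $d+1$ (\ref{key}). The new tool is the perturbation lemma (\ref{perturb}). The induction on the number of inverted polynomials is taken from \cite{DK,KL}.

\section{Preliminaries}

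For a projective $\Lambda$-module $P$ and $p\in P$, put $O(p)=\{\varphi(p):\varphi\in P^*\}$. The element $p$ is {\it unimodular} if $O(p)=\Lambda$. Such elements form the set $\Um(P)$, and $\Um_r(\Lambda)=\Um(\Lambda^r)$. Elements of $\Lambda^r$ are columns, and $e_1,\ldots,e_r$ is the standard basis. We call $P$ {\it cancellative} if $P\oplus\Lambda^j\cong Q\oplus\Lambda^j$ implies $P\cong Q$.

The group $\EL^1(\Lambda\oplus P)$ is generated by the maps
$$\Delta_\varphi(a,p)=(a+\varphi(p),p),\qquad \Gamma_q(a,p)=(a,p+aq)\qquad(\varphi\in P^*,\ q\in P).$$
These generators lift along surjections of rings. For $P=\Lambda^{r-1}$ the group is the elementary group $E_r(\Lambda)$. For an ideal $J$, $E_r(\Lambda,J)$ is the normal closure in $E_r(\Lambda)$ of the $e_{ij}(a)$ with $a\in J$. The Steinberg groups are $\St_r(\Lambda)$ and $\St(\Lambda)$, and $K_2(r,\Lambda)$ is the kernel of $\St_r(\Lambda)\to E_r(\Lambda)$.

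We begin with the classical stability theorems. Part $(i)$ is due to Bass \cite[Chapter V]{Bass}, Vaserstein \cite{Vas} and Dennis \cite{De} (see also \cite{ST}), and $(ii)$ to Suslin \cite{Su}.

\begin{theorem}\label{stab}
Let $r\geq\max\{3,d+2\}$.

$(i)$ Let $\Lambda$ be a Noetherian ring whose spectrum is a finite union of subspaces of dimension $\leq d$. Then $E_r(\Lambda)$ is transitive on $\Um_r(\Lambda)$, stably elementary matrices in $\GL_r(\Lambda)$ are elementary, and $K_2(r,\Lambda)\to K_2(\Lambda)$ is surjective.

$(ii)$ The first two conclusions also hold for $\Lambda=A[T]$.
\end{theorem}

The next three results are due to Quillen \cite{Q} and Suslin, to Suslin \cite[Corollary 5.7]{Su}, and to Rao \cite{R85}, respectively.

\begin{theorem}\label{horrocks}
Let $\Lambda$ be a ring, $g\in\Lambda[X]$ monic and $r\geq3$.

$(i)$ A projective $\Lambda[X]$-module $Q$ with $Q_g$ free is free.

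$(ii)$ If $\alpha\in\GL_r(\Lambda[X])$ and $\alpha_g\in E_r(\Lambda[X]_g)$, then $\alpha\in E_r(\Lambda[X])$.

$(iii)$ If $v\in\Um_r(\Lambda[X])$ has a monic entry, then $v\in E_r(\Lambda[X])e_1$.
\end{theorem}

\begin{lemma}\label{elem}
Let $r\geq3$.

$(i)$ {\rm(Suslin \cite[\S1]{Su})} $E_r(\Lambda)$ is normal in $\GL_r(\Lambda)$. If $y\in\Lambda^r$, $\lambda\in(\Lambda^r)^*$, $\lambda(y)=0$ and $a\in O(y)$, then $I+ay\lambda\in E_r(\Lambda)$.

$(ii)$ {\rm(Tits \cite{Ti})} $E_r(\Lambda,J^2)$ lies in the group generated by the $e_{ij}(a)$, $a\in J$.
\end{lemma}

For the second assertion of $(i)$, note that $a\lambda$ is a sum of multiples $\lambda'$ of the forms $y_je_i^*-y_ie_j^*$. Each $I+y\lambda'$ is elementary by \cite[\S1]{Su}, and $I+ay\lambda$ is their product.

Let $G_r(\Lambda)$ be the group of matrices {\it isotopic to the identity}, that is, of the form $\theta(1)$ with $\theta\in\GL_r(\Lambda[t])$ and $\theta(0)=I$. It contains $E_r(\Lambda)$. The following is due to Quillen \cite[Lemma 1]{Q}, and the elementary case to Suslin \cite[\S3]{Su}; see also \cite{Lam}.

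\begin{lemma}\label{quillen}
$(i)$ Let $\theta\in\GL_r(\Lambda_c[t])$ with $\theta(0)=I$. For large $L$, $\theta(c^Lt)$ is the image of some $\theta'\in\GL_r(\Lambda[t])$ with $\theta'(0)=I$. If $r\geq3$ and $\theta$ is elementary, then $\theta'$ can be chosen elementary.

$(ii)$ If $f,g\in\Lambda$ are comaximal, each element of $G_r(\Lambda_{fg})$ is a product $\gamma_1\gamma_2$ with $\gamma_1$ coming from $G_r(\Lambda_f)$ and $\gamma_2$ from $G_r(\Lambda_g)$.
\end{lemma}

We need Suslin's splitting argument for Steinberg groups, so we recall it.

\begin{lemma}\label{steinberg}
Let $B\to C$ be a ring homomorphism and $c\in B$, and assume that $B\to C/c^NC$ is onto for all $N$. For $r\geq3$, each element of $\St_r(C_c)$ is a product $\beta_1\beta_2$ with $\beta_1$ coming from $\St_r(C)$ and $\beta_2$ from $\St_r(B_c)$. The same therefore holds for $E_r$.
\end{lemma}

\begin{proof}
Let $H_N\subset\St_r(C_c)$ be generated by the $x_{ij}(c^Ny)$ with $y\in C$. We claim that for every $\gamma\in \St_r(C_c)$ and every $N$ there is an $L$ with $\gamma H_L\gamma^{-1}\subset H_N$. It suffices to take $\gamma=x_{pq}(a)$. The Steinberg relations handle the generators with $(i,j)\neq(q,p)$. For the others, write $x_{qp}(c^{2L}y)=[x_{qh}(c^Ly),x_{hp}(c^L)]$ with $h\neq p,q$.

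Let $H$ be the image of $\St_r(B_c)$, and let $b\in H$ and $a\in C_c$. Choose $L$ with $bH_Lb^{-1}\subset H_0$. Write $a=c^Ly+a'$, where $y\in C$ and $a'$ comes from $B_c$. Then $bx_{ij}(a)=\big(bx_{ij}(c^Ly)b^{-1}\big)bx_{ij}(a')\in H_0H$. So $H_0H$ is stable under right multiplication by all generators, and it is the whole group.
\end{proof}

The next lemma is a form of the Mayer--Vietoris sequence.

\begin{lemma}\label{MV}
Let $x,c\in B$ be comaximal. If $M\in\GL(B)$ has lifts to $\St(B_x)$ and $\St(B_c)$ which agree in $\St(B_{xc})$, then $M\in E(B)$.
\end{lemma}

\begin{proof}
The fundamental group of the homotopy fibre of $B\GL(\Lambda)\to B\GL(\Lambda)^+$ is naturally $\St(\Lambda)$ \cite[IV.1]{We}. So a lift of $M$ to $\St(\Lambda)$ is a homotopy class of null-homotopies of the loop $M$ in the $K$-theory space of $\Lambda$. The $K$-theory spaces of $B,B_x,B_c,B_{xc}$ form a homotopy cartesian square \cite[Theorem 8.1]{TT}. The two compatible null-homotopies therefore give one over $B$, and $[M]=0$ in $K_1(B)$.
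\end{proof}

Finally we state a result of Gabber \cite[Theorem 2.1]{Ga}.

\begin{theorem}\label{gabber}
Let $k$ be a field, $\ell_j$ linear forms over $k$ and $f_j\in k[Z]$. Projective modules over $k[Y_1,\ldots,Y_m,1/\prod_jf_j(\ell_j)]$ are free.
\end{theorem}

\section{Main Theorem}

A birational overring is the filtered union of the finitely generated ones that it contains, and (S1)--(S3) pass to filtered unions. So it suffices to prove Theorem A for the following rings.

\begin{definition}
A ring $R$ as in Theorem A is {\it admissible over $A$, of size $(m,\nu)$}, if $C$ is finitely generated over $A$. Thus either $C=A$, or $A[T]\subset C\subset A[T]_x$ for a non-zerodivisor $x\in A[T]$. Sizes are ordered lexicographically.
\end{definition}

We use the following facts freely. If $A'$ is a flat Noetherian $A$-algebra, then $R\otimes_AA'$ is admissible over $A'$ of the same size. A non-zerodivisor of $A$ remains one in $R$. We have $\dim C\leq d+1$, by the dimension inequality applied modulo minimal primes. For any Noetherian $\Lambda$ of finite dimension and $f\in \Lambda$, we have $\dim\Lambda_{f(1+f\Lambda)}<\dim\Lambda$, since no maximal ideal survives.

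The first lemma sets up the induction of \cite{DK,KL}.

\begin{lemma}\label{cases}
Let $R$ be admissible over $A$ of size $(m,\nu)$. After localizing $A$, without changing $R$ or increasing the size, one of the following holds.

$(a)$ $m=\nu=0$ and $R=C$.

$(b)$ $R=R'_f$ with $R'$ admissible over $A$ of size $(m,\nu-1)$. In this case $S$ below is a subset of $1+fR'$.

$(c)$ $R=R_0[X]$ with $R_0$ admissible over $A$ of size $(m-1,0)$. In this case $S$ below consists of monic polynomials in $X$.

In $(b)$ and $(c)$ there is a multiplicative set $S$ such that $R_S$ is admissible, with $m-1$ variables, over a flat Noetherian $A$-algebra $A'$ of dimension $\leq d$.
\end{lemma}

\begin{proof}
If $\ell_j=0$, invert $f_j(0)$ in $A$ and discard $\ell_j$. So assume that all the forms are non-zero.

Let $\nu\geq1$. Some coefficient of $\ell_\nu$ is a unit, say that of $Y_m$. Take $Y_1,\ldots,Y_{m-1}$ and $Z=\ell_\nu$ as variables, and put $f=f_\nu(Z)$, $S=1+fA[Z]$ and $A'=A[Z]_{fS}$. For $j<\nu$ write $\ell_j=\ell_j'+c_jZ$ with $\ell'_j$ free of $Z$. Then $f_j(\ell_j)$ is a polynomial in $\ell_j'$ over $A'$. Up to a unit, each minor of the $\ell_j'$ is the minor of the $\ell_j$ obtained by adding row $\nu$ and column $m$. This gives $(b)$.

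If $\nu=0<m$, put $X=Y_m$, let $S$ be the set of monic polynomials of $A[X]$, and put $A'=A[X]_S$. Then $\dim A'\leq d$, since primes of height $d+1$ contain monic polynomials.
\end{proof}

In case $(a)$ we use Plumstead's idea of generalized dimension \cite{Pl}.

\begin{lemma}\label{plum}
Let $B=A[T]\subset C\subset B_x$ be as above and $S=1+xB$. Then $(\ref{stab})(i)$ applies to $C_S$, and $(\ref{steinberg})$ applies to $B\to C$ and any $c\in S$.
\end{lemma}

\begin{proof}
The space $\Spec C_S$ is the union of $\Spec C/xC$ and $\Spec B_{xS}$, and both have dimension $\leq d$. Since $x$ is a unit modulo $c$ and $B_x=C_x$, we have $B/c^NB=C/c^NC$.
\end{proof}

The following analogue of $(\ref{horrocks})(ii)$ for columns may be known. We include a proof.

\begin{lemma}\label{monic}
Let $\Lambda=R_0[X]$, $r\geq3$ and $v\in\Um_r(\Lambda)$. If $v\in E_r(\Lambda_g)e_1$ for a monic $g$, then $v\in E_r(\Lambda)e_1$.
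\end{lemma}

\begin{proof}
Let $\Lambda'\supset\Lambda$ be the localization at all monic polynomials. Call a row $\lambda$ over $\Lambda'$ {\it good} if $\lambda(v')$ is a unit of $\Lambda'$ for some $v'\in E_r(\Lambda)v$. We claim that if one row $\lambda$ of a matrix in $\GL_r(\Lambda')$ is good, then so is every other row $\mu$.

Choose $y\in\Lambda'^r$ with $\lambda(y)=0$ and $\mu(y)=1$. Choose a monic $g_1$ such that $y_0=g_1y$, $\lambda_0=g_1\lambda$ and $\mu_0=g_1\mu$ have entries in $\Lambda$. Then $g_1^2=\mu_0(y_0)\in O(y_0)$. Since $\lambda_0(v')$ is a unit of $\Lambda'$, there is $h\in\Lambda$ such that $g_2=h\lambda_0(v')$ is monic. By (\ref{elem}), $\tau=I+X^Lhg_1^2y_0\lambda_0$ lies in $E_r(\Lambda)$. Moreover
$$\mu_0(\tau v')=\mu_0(v')+X^Lg_1^4g_2$$
is monic for large $L$. This proves the claim.

Let $\varepsilon v=e_1$ with $\varepsilon\in E_r(\Lambda')$. The first row of $\varepsilon$ is good, so all its rows are. A sequence of row operations leads from $\varepsilon$ to $I$, and each changes only one row. Hence the rows of $I$ are good. So the first entry of some $v'\in E_r(\Lambda)v$ divides a monic polynomial. Adding a multiple of it makes the second entry monic, and $(\ref{horrocks})(iii)$ applies.
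\end{proof}

For $C=A$, the following result is essentially in \cite{DK,KL}.

\begin{proposition}\label{rows}
Let $R$ be admissible over $A$ and $r\geq\max\{3,d+2\}$. Then $E_r(R)$ is transitive on $\Um_r(R)$.
\end{proposition}

\begin{proof}
We use induction on the size, for all $A$ of dimension $\leq d$ at once, following (\ref{cases}). Let $v\in\Um_r(R)$.

$(a)$ If $C=A$, use (\ref{stab}). Otherwise, by (\ref{plum}), there is $c\in1+xB$ such that $v=\varepsilon_1\varepsilon_2e_1$ over $C_c$, with $\varepsilon_1\in E_r(C)$ and $\varepsilon_2\in E_r(B_c)$. The columns $\varepsilon_1^{-1}v$ over $B_x$ and $\varepsilon_2e_1$ over $B_c$ patch to an element of $\Um_r(B)$. Its image over $C\subset B_x$ is $\varepsilon_1^{-1}v$. Now use $(\ref{stab})(ii)$.

$(b)$ By induction, $v\in E_r(R'_{fg})e_1$ for some $g\in1+fR'$. By (\ref{steinberg}), $v=\varepsilon_1\varepsilon_2e_1$ over $R'_{fg}$, with $\varepsilon_1\in E_r(R'_f)$ and $\varepsilon_2\in E_r(R'_g)$. The columns $\varepsilon_1^{-1}v$ and $\varepsilon_2e_1$ patch to an element of $\Um_r(R')$, to which the induction hypothesis applies.

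$(c)$ By induction, $v\in E_r(R_g)e_1$ for a monic $g$. Use (\ref{monic}).
\end{proof}

The relative form follows by the usual doubling argument; compare \cite[Lemma 3.3]{Ke}.

\begin{corollary}\label{relative}
In $(\ref{rows})$, let $a\in A$ and let $v\in\Um_r(R)$ satisfy $v\equiv e_1$ modulo $aR$. Then $v\in E_r(R,aR)e_1$.
\end{corollary}

\begin{proof}
The ring $\widetilde R=R[U]/(U^2-aU)$ is admissible over $A[U]/(U^2-aU)$, which has dimension $\leq d$. Write $v=e_1+ay$. The column $e_1+Uy$ is unimodular, because every prime contains $U$ or $U-a$. So it equals $\varepsilon e_1$ with $\varepsilon\in E_r(\widetilde R)$. Let $\varepsilon_0\in E_r(R)$ be the value of $\varepsilon$ at $U=0$. Then $\varepsilon_0e_1=e_1$ and $\varepsilon\varepsilon_0^{-1}\in E_r(\widetilde R,U\widetilde R)$. Now put $U=a$.
\end{proof}

For $C=A$, monic $f_j$ and independent forms, the injectivity below is proved in \cite{DK,KL}. Step 3 combines a homotopy argument of the kind used by Rao and van der Kallen \cite{RK} with Roitman's dilation argument \cite{Ro}.

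\begin{theorem}\label{K1}
Let $R$ be admissible over $A$. Then $\Phi_r$ is surjective for $r\geq\max\{2,d+1\}$ and bijective for $r\geq\max\{3,d+2\}$.
\end{theorem}

\begin{proof}
By (\ref{rows}), $\GL_{r+1}(R)=E_{r+1}(R)\GL_r(R)$ for $r\geq\max\{2,d+1\}$. This gives surjectivity. Now let $r\geq\max\{3,d+2\}$ and let $M\in\GL_r(R)$ be stably elementary. We must show that $M\in E_r(R)$.

{\it Step 1: $R=C$.} We may assume $C\neq A$, and we use the notation of (\ref{plum}). Lift $M$ to $\alpha\in\St(C)$. By $(\ref{stab})(i)$, $M$ lifts to some $\beta\in\St_r(C_S)$. Multiplying $\beta$ by an element of $K_2(r,C_S)$, we may assume that $\alpha$ and $\beta$ agree in $\St(C_S)$. All this holds already over $C_c$ for some $c\in S$.

Write $\beta=\beta_1\beta_2$ as in (\ref{steinberg}). Replace $\alpha$ by $\beta_1^{-1}\alpha$, and change $M$ accordingly by an element of $E_r(C)$. Now $\alpha\in\St(C)$ and $\beta_2\in\St_r(B_c)$ agree in $\St(B_{xc})$. Their matrices patch to some $M'\in\GL_r(B)$ whose image over $C$ is $M$. By (\ref{MV}), $M'$ is stably elementary. By $(\ref{stab})(ii)$, it is elementary.

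{\it Step 2: $R=C[Y_1,\ldots,Y_m]$.} Use induction on $m$, with $(\ref{cases})(c)$ and $(\ref{horrocks})(ii)$.

{\it Step 3: the general case.} Write $R=\Lambda_F$ with $\Lambda=C[Y_1,\ldots,Y_m]$. By descending induction on $r$, we may assume that $1\oplus M\in E_{r+1}(R)$. Choose $\alpha\in E_{r+1}(R[t])$ with $\alpha(0)=I$ and $\alpha(1)=1\oplus M$. Then $\alpha e_1\equiv e_1$ modulo $t(t-1)$. The ring $R[t]$ is admissible over $A[t]$, and $r+1\geq d+3$. So (\ref{relative}) gives $\beta\in E_{r+1}(R[t],(t^2-t))$ with $\beta e_1=\alpha e_1$. Thus
$$\beta^{-1}\alpha=\begin{pmatrix}1&*\\0&\tau\end{pmatrix},\qquad \tau(0)=I,\quad \tau(1)=M,\quad 1\oplus\tau\in E_{r+1}(R[t]).$$
By (\ref{quillen}), for large $L$ the matrix $\tau(F^Lt)$ is the image of some $\tau'\in\GL_r(\Lambda[t])$, and $1\oplus\tau(F^Lt)$ is the image of some $\varepsilon\in E_{r+1}(\Lambda[t])$, with $\tau'(0)=I$ and $\varepsilon(0)=I$. A power of $F$ kills $\varepsilon-(1\oplus\tau')$, which has no constant term. So after increasing $L$ we have $\varepsilon=1\oplus\tau'$. By Step 2, $\tau'\in E_r(\Lambda[t])$. Substituting $t=F^{-L}$ gives $M\in E_r(R)$.
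\end{proof}

We turn to unimodular elements. For $s\in\Lambda$, write
$$\Lambda\zs=\Lambda_{s(1+s\Lambda)}.$$
This construction is functorial in the pair $(\Lambda,s)$ and commutes with filtered colimits. Call a column {\it trivial over $\Lambda$} if it lies in $G_r(\Lambda)e_1$. In the next three lemmas $r\geq2$.

\begin{lemma}\label{open}
$(i)$ Let $v,v'\in\Lambda^r$, and suppose that $\varphi(v)$ and $\varphi(v')$ are units for some $\varphi\in(\Lambda^r)^*$. If $v$ is trivial, so is $v'$.

$(ii)$ Let $v\in\Lambda^r$ be unimodular over $\Lambda\zs$. There is $a\geq0$ such that every $v'\in v+s^{a+1}\Lambda^r$ is unimodular over $\Lambda\zs$, and is trivial over $\Lambda\zs$ if and only if $v$ is.
\end{lemma}

\begin{proof}
$(i)$ Put $u=\varphi(v')/\varphi(v)$. The column $uv$ is trivial, because the matrix $\mathrm{diag}(u,u^{-1},1,\ldots,1)$ is elementary. Put $y=v'-uv$. Since $\varphi(y)=0$, the matrix $I+t\,y\varphi/\varphi(v')$ is invertible over $\Lambda[t]$. At $t=1$ it sends $uv$ to $v'$.

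$(ii)$ There are $\varphi\in(\Lambda^r)^*$ and $a\geq 0$ with $\varphi(v)\in s^a(1+s\Lambda)$. Then $\varphi(v')\in s^a(1+s\Lambda)$ too, and $(i)$ applies over $\Lambda\zs$.
\end{proof}

The point of the next lemma is that $b$ does not depend on $N$.

\begin{lemma}\label{approx}
Let $s\in\Lambda$ be a non-zerodivisor and let $v\in\Lambda^r$ be trivial over $\Lambda\zs$. There is $b\geq0$ such that for every $N$ there is $\gamma\in G_r(\Lambda_s)$ with
$$s^b\gamma\in M_r(\Lambda)\qquad\text{and}\qquad\gamma^{-1}v\in e_1+s^N\Lambda^r.$$
\end{lemma}

\begin{proof}
There are $c\in1+s\Lambda$ and $\theta\in\GL_r(\Lambda_{sc}[t])$ with $\theta(0)=I$ and $\theta(1)v=e_1$. By (\ref{quillen}), some $\theta(c^Lt)$ is the image of a matrix $\theta'\in\GL_r(\Lambda_s[t])$ with $\theta'(0)=I$. Choose $b$ with $s^b\theta'^{-1}\in M_r(\Lambda[t])$ and $s^b\theta\in M_r(\Lambda_c[t])$.

Given $N$, choose $u\in\Lambda$ with $uc^L\equiv1$ modulo $s^{N+b}$, and put $\gamma=\theta'(u)^{-1}$. Then $\gamma\in G_r(\Lambda_s)$ and $s^b\gamma\in M_r(\Lambda)$. The image of $\gamma^{-1}$ over $\Lambda_{sc}$ is $\theta(uc^L)\in\theta(1)+s^NM_r(\Lambda_c)$. So $\gamma^{-1}v-e_1$ maps into $s^N\Lambda_c^r$. Since $c$ acts bijectively on $\Lambda_s/s^N\Lambda$, it follows that $\gamma^{-1}v-e_1\in s^N\Lambda^r$.
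\end{proof}

The following lemma replaces the change of variables. It removes the denominators from $1+s\Lambda_g$, at the cost of one denominator which we can largely prescribe.

\begin{lemma}\label{perturb}
Let $s\in\Lambda$ be a non-zerodivisor and $g\in\Lambda$. Let $v\in\Lambda^r$ be unimodular over $\Lambda\zs$ and trivial over $\Lambda_g\zs$. There are $y\in\Lambda^r$, $h\in\Lambda$ and $j\geq0$ such that, for every $z\in\Lambda$, the column $q=v+zy$ has these properties.

$(i)$ $q$ is unimodular over $\Lambda\zs$, and is trivial over $\Lambda\zs$ if and only if $v$ is.

$(ii)$ $q$ is trivial over $\Lambda_{sg(g^jz+h)}$.
\end{lemma}

\begin{proof}
Take $a$ from $(\ref{open})(ii)$. Apply (\ref{approx}) to $\Lambda_g$ to obtain $b$, and then to obtain $\gamma\in G_r(\Lambda_{gs})$ for $N=a+1+b$. Since $s^N\gamma e_2\in s^{a+1}\Lambda_g^r$, some multiple $g^is^N\gamma e_2$ is the image of an element $y\in s^{a+1}\Lambda^r$. This gives $(i)$.

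The second coordinate of $\gamma^{-1}v$ has the form $s^Nh/g^{i'}$ with $h\in\Lambda$. Put $j=i+i'$. The second coordinate of $\gamma^{-1}q$ is then
$$s^N(h/g^{i'}+g^iz)=s^Ng^{-i'}(g^jz+h).$$
This is a unit over $\Lambda_{sg(g^jz+h)}$. A column with a unit entry is trivial, so $(ii)$ follows.
\end{proof}

\begin{proposition}\label{key}
Let $R$ be admissible over $A$, let $s\in A$ be a non-zerodivisor, and let $r\geq\max\{2,d+1\}$. Then every element of $\Um_r(R\zs)$ is trivial over $R\zs$.
\end{proposition}

\begin{proof}
By $(\ref{open})(i)$ we may multiply by a unit. So let $v\in R^r$ be unimodular over $R\zs$. We use induction on the size, for all pairs $(A,s)$ at once, following (\ref{cases}).

{\it Case $(a)$: $R=C$.} Replacing $A$ by $A_{1+sA}$ does not change $C\zs$. So we may assume that $\dim A_s\leq d-1$. Then $C_s$ is admissible over $A_s$, and $\dim C_s\leq d<r$.

Take $a$ from $(\ref{open})(ii)$. By prime avoidance, choose successively $v_i'\in v_i+s^{a+1}C$ outside those minimal primes of $(v'_1,\ldots,v'_{i-1})$ which do not contain $s$. Every prime of $C_s$ containing all the $v_i'$ has height $\geq r$. Hence $v'\in\Um_r(C_s)$.

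If $r\geq3$, then $v'\in E_r(C_s)e_1$ by (\ref{rows}) applied over $A_s$. If $r=2$, then $\dim A_s\leq0$. So $(C_s)_{\rm red}$ is a finite product of fields and localizations of rings $k[T]$ with $k$ a field, and the Euclidean algorithm gives the same conclusion. Thus $v'$ is trivial over $C\zs$, and so is $v$.

\smallskip
In cases $(b)$ and $(c)$, the induction hypothesis shows that $v$ is trivial over $R_S\zs$, which is the filtered colimit of the rings $R_g\zs$ for $g\in S$. So $v$ is trivial over some $R_g\zs$. Take $y,h,j$ from (\ref{perturb}) with $\Lambda=R$. It suffices to find $z\in R$ such that $q=v+zy$ is trivial over $R\zs$. For every $z$, the ideal $O(q)R_s$ contains an element of $1+sR$.

{\it Case $(b)$: $R=R'_f$ and $g\in1+fR'$.} Write $h=h'/f^L$ with $h'\in R'$, and take $z=f^{-L-1}$. Then $g^jz+h=f^{-L-1}(g^j+fh')$. So $q$ is trivial over $R'_{sfg'}$, where
$$g'=g(g^j+fh')\in1+fR'.$$
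By $(\ref{quillen})(ii)$ applied to $R'_s$, we have $q=\gamma_1\gamma_2e_1$ over $R'_{sfg'}$, with $\gamma_1\in G_r(R'_{sf})$ and $\gamma_2\in G_r(R'_{sg'})$. The columns $\gamma_1^{-1}q$ and $\gamma_2e_1$ patch to a column $w\in(R'_s)^r$.

Let $J$ be the contraction of $O(w)$ to $R'$. Since $w$ is unimodular over $R'_{sg'}$, the ideal $J$ contains a power of $g'$. Since $O(w)R_s=O(q)R_s$ meets $1+sR'_f$, the ideal $J+sR'$ contains a power of $f$. Therefore $J+sR'=R'$, that is, $w$ is unimodular over $R'\zs$. By induction $w$ is trivial over $R'\zs$, and hence over $R\zs$. So is $q=\gamma_1w$.

{\it Case $(c)$: $R=R_0[X]$ and $g$ is monic.} Take $z=X^L$ with $L>\deg h$. Then $g'=g(g^jX^L+h)$ is monic, and $q$ is trivial over $R_{sg'}$. The ideal $J=O(q)R_s\cap R$ contains a power of $g'$, so $R/J$ is integral over $R_0/(J\cap R_0)$. The element $s$ is a unit in $R/J$, hence also in $R_0/(J\cap R_0)$. So $J$ meets $1+sR_0$.

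Put $\Omega=R_0\zs$. We have shown that $q\in\Um_r(\Omega[X])$. The projective module $\Omega[X]^r/\Omega[X]q$ becomes free when $g'$ is inverted, so it is free by $(\ref{horrocks})(i)$. Thus $q=\sigma(X)e_1$ with $\sigma\in\GL_r(\Omega[X])$, and
$$q=\sigma(X)\sigma(0)^{-1}q(0).$$
The isotopy $\sigma(tX)\sigma(0)^{-1}$ shows that $\sigma(X)\sigma(0)^{-1}\in G_r(\Omega[X])$. By induction, $q(0)$ is trivial over $\Omega$. So $q$ is trivial over $\Omega[X]$, and this ring maps to $R\zs$.
\end{proof}

The last two theorems of this section use the same reductions.

\begin{lemma}\label{generic}
Let $R$ be admissible over $A$.

$(i)$ Some quotient of $R$ by a nilpotent ideal is admissible over $A_{\rm red}$.

$(ii)$ If $A$ is reduced and $P$ is a projective $R$-module, then $P_s$ is free for some non-zerodivisor $s\in A$. If also $d=0$, then $P$ is free.

$(iii)$ If $s\in A$ is a non-zerodivisor, then $R/sR$ is admissible over $C/sC$, with no overring taken. We have $\dim C/sC\leq d$, and $\dim C/sC\leq d-1$ if $C=A$.
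\end{lemma}

\begin{proof}
For $(i)$, replace $C$ by its image in $A_{\rm red}[T]_x$, or by $A_{\rm red}$ if $C=A$. For $(ii)$, the total quotient ring of $A$ is a finite product of fields $k$. Each $C\otimes_Ak$ is $k$ or has the form $k[T,1/h]$, so (\ref{gabber}) applies to $R\otimes_Ak$. Part $(iii)$ holds because $s$ is a non-zerodivisor in $C$.
\end{proof}

For Laurent polynomial rings over $C=A[T,1/f]$ with $f$ monic, the next result is due to Keshari and Sarwar \cite{KS}.

\begin{theorem}\label{split}
Let $R$ be admissible over $A$. Every projective $R$-module $P$ of rank $r\geq d+1$ has a unimodular element.
\end{theorem}

\begin{proof}
We use induction on $d$, and for each $d$ we treat the case $C=A$ first. Unimodular elements lift modulo nilpotent ideals. So by (\ref{generic}) we may assume that $A$ is reduced, that $d\geq1$, and that $P_s$ is free for a non-zerodivisor $s\in A$. By $(\ref{generic})(iii)$ and induction, some $p\in P$ is unimodular modulo $s$.

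Choose a basis of $P_s$ inside $P$, and identify the submodule of $P$ which it spans with $R^r$. Then $v=s^ip\in R^r$ for some $i$. Since $O(p)$ meets $1+sR$, the column $v$ is unimodular over $R\zs$. By (\ref{key}), it is trivial over $R\zs$. Applying (\ref{approx}) with $N=b+i+1$, we get $\gamma\in\GL_r(R_s)$ with $\gamma e_1\in v+s^{i+1}R^r$. The element $p'=s^{-i}\gamma e_1$ lies in $p+sP$. It is unimodular modulo $s$, and also in $P_s$. Hence $p'\in\Um(P)$.
\end{proof}

For $C=A$, the following is essentially in \cite{DK,KL}. The passage from free to projective modules is Lindel's method \cite{Lin}.

\begin{theorem}\label{cancel}
Let $R$ be admissible over $A$ and let $P$ be a projective $R$-module of rank $r\geq\max\{2,d+1\}$. Then $\EL^1(R\oplus P)$ is transitive on $\Um(R\oplus P)$. Every projective $R$-module of rank $\geq d+1$ is cancellative.
\end{theorem}

\begin{proof}
By (\ref{split}) there are $p_0\in P$ and $\varphi_0\in P^*$ with $\varphi_0(p_0)=1$. If $a$ is a unit, the elementary moves $(a,p)\mapsto(a,p_0)\mapsto(1,p_0)\mapsto(1,0)$ are available. So transitivity may be checked modulo a nilpotent ideal, and we assume that $A$ is reduced. We use the same induction as in (\ref{split}). If $d=0$, then $P$ is free and (\ref{rows}) applies.

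Let $d\geq1$, and choose a non-zerodivisor $s\in A$ with $P_s$ free. Replacing $s$ by a power, we find $p_i\in P$ and $\varphi_i\in P^*$, $1\leq i\leq r$, such that the $p_i$ form a basis of $P_s$ and $\varphi_i(p_j)=s\delta_{ij}$. Then $sP\subset P_0:=\bigoplus Rp_i$.

Let $(a,p)\in\Um(R\oplus P)$. By induction applied to $R/s^3R$, we may assume that $(a,p)\equiv(1,0)$ modulo $s^3$. As an element of $R\oplus P_0=R^{r+1}$, it is congruent to $e_1$ modulo $s^2$. It is unimodular there, since it is so modulo $s$ and after inverting $s$. By (\ref{relative}) and $(\ref{elem})(ii)$, a product of matrices $e_{ij}(sy)$ with $y\in R$ takes it to $e_1$.

For $i,j>1$ we have $e_{ij}(sy)=[e_{i1}(y),e_{1j}(s)]$. The matrices $e_{1,j+1}(sy)$ and $e_{j+1,1}(y)$ are the restrictions of $\Delta_{y\varphi_j}$ and $\Gamma_{yp_j}$ to $R\oplus P_0$. So the product is the restriction of an element of $\EL^1(R\oplus P)$, which proves transitivity.

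Cancellation follows by applying this to each $P\oplus R^j$. In rank one it follows by taking determinants.
\end{proof}

This completes the proof of Theorem A.

\section{Overrings in several variables}

The following definition is from \cite{DK}.

\begin{definition}\label{type}
Let $\dim A=d$. A ring is of {\it type $A\{d,l,m,n\}$} if it has the form
$$C_n\Big[X_1,\ldots,X_l,Y_1,\ldots,Y_m,\frac1{f_1\cdots f_m}\Big],$$
where $f_i\in A[Y_i]$ and $C_n$ is the subring of $A[T_1,\ldots,T_n]_{h_1\cdots h_n}$ generated by $A$, the $T_i$, and finitely many fractions $g_{ij}/h_i$. Here $g_{ij},h_i\in A[T_i]$, and the $h_i$ are non-zerodivisors.
\end{definition}

As in Theorem B, put $\delta=d+n-1$ if $d,n\geq1$, and $\delta=d$ otherwise.

\begin{theorem}\label{many}
A ring $R$ of type $A\{d,l,m,n\}$ is $\delta$-stable.
\end{theorem}

\begin{proof}
For $n=0$ this is Theorem A. Let $n\geq1$, and let $C_i\subset C_n$ be generated by the data in $T_1,\ldots,T_i$, so that $C_0=A$. Each $C_i$ is a finitely generated birational overring of $C_{i-1}[T_i]$. Hence $\dim C_{n-1}\leq d+n-1$, and $R$ is admissible over $C_{n-1}$. This settles the case $d\geq1$.

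If $d=0$, then $R_{\rm red}$ is a finite product of rings as in (\ref{gabber}), so it is $0$-stable by Theorem A. Properties (S1) and (S2) lift to $R$ as in the proofs of (\ref{split}) and (\ref{cancel}), and (S2) gives the surjectivity in (S3). Injectivity lifts because a matrix of determinant $1$ which is congruent to $I$ modulo a nilpotent ideal is elementary.
\end{proof}

To see that $\delta$ is optimal, we show that these rings can have products of nodal curves as retracts. The obstructions are topological, in the manner of Swan \cite{Sw}.

Let $k=\BC(y_0,y_1,y_2,\ldots)$ and $w_i=u_i(1-u_i)$, where the $u_i$ are variables. Put
$$\Lambda_N=k[w_i,\,u_iw_i:1\leq i\leq N]\subset k[u_1,\ldots,u_N].$$
This is an affine domain of dimension $N$, and $\Lambda_{N+1}$ consists of those $h\in\Lambda_N[u_{N+1}]$ with $h(0)=h(1)$.

\begin{lemma}\label{nodal}
Let $N\geq1$.

$(i)$ Some projective $\Lambda_N$-module of rank $N$ has no unimodular element.

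$(ii)$ There is $v_N\in\Um_{N+1}(\Lambda_N)$ outside $E_{N+1}(\Lambda_N)e_1$. If $N\geq2$, it is not a column of an invertible matrix.

$(iii)$ $\GL_N(\Lambda_N)\to K_1(\Lambda_N)$ is not surjective.

$(iv)$ Some stably elementary matrix in $\GL_{N+1}(\Lambda_N)$ is not elementary.
\end{lemma}

\begin{proof}
Let $\Lambda^0=\BC[w_i,u_iw_i:1\le i\leq N][y_0^{\pm1},\ldots,y_N^{\pm1}]\subset\Lambda_N$. For positive reals $\rho_0,\ldots,\rho_N$, the elements of $\Lambda^0$ are continuous functions on the $(2N+1)$-dimensional torus
$$\BT_\rho=\{u_i\in[0,1]/(0\sim1),\ |y_j|=\rho_j\}.$$
The homotopy invariants of objects over $\Lambda^0$ do not depend on $\rho$. We compute them on the torus $\BT$ with all $\rho_j=1$.

The objects in $(i)$--$(iii)$ will be defined over $\Lambda^0$. A unimodular element, a completion or a relation in $K_1$ over $\Lambda_N$ involves only finitely many elements of $k$. After giving suitable complex values to the $y_j$ with $j>N$, we obtain one over $\Lambda^0[1/g]$ for some non-zero $g\in\BC[y_0,\ldots,y_N]$. Choose $\rho$ so that one term of $g$ exceeds, in absolute value, the sum of the absolute values of the others. Then $g$ has no zero on $\BT_\rho$. So it suffices to exhibit topological obstructions on $\BT$.

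$(i)$ By Milnor patching, $\{h\in\BC[u_i,y_i^{\pm1}]:h|_{u_i=1}=y_ih|_{u_i=0}\}$ is an invertible module over $\BC[w_i,u_iw_i,y_i^{\pm1}]$. Let $L_i$ be its extension to $\Lambda^0$. Its line bundle is clutched by $y_i$, so $c_1(L_i)$ is the pull-back of a generator of $H^2$ of the $(u_i,y_i)$-torus. Hence $c_N(L_1\oplus\cdots\oplus L_N)=\prod c_1(L_i)\neq0$, and this bundle has no nowhere vanishing section.

$(ii)$ Put $\xi_i=w_i(1-u_i+u_iy_i)$ and $z_i=w_i(1-y_i)(1-y_i^{-1})$. These lie in $\Lambda^0$. Let
$$v_N=\big(\xi_1,\ldots,\xi_N,\ 1+z_1\cdots z_N(y_0-1)\big)^t.$$
Consider a complex point at which $\xi_i=0$. Either $w_i=0$, and then $z_i=0$. Or $u_i(1-y_i)=1$, and then $(1-u_i)(1-y_i^{-1})=1$, so $z_i=1$. At a common zero of the $\xi_i$, the last entry is therefore $1$ or $y_0$. So $v_N$ is unimodular over $\BC[u_i,y_j^{\pm1}]$, and hence over $\Lambda^0$, as this extension is integral.

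On $\BT$ we have $z_i=u_i(1-u_i)|1-y_i|^2$, which equals $1$ only for $u_i=\frac12$ and $y_i=-1$. So the map $v_N/|v_N|:\BT\to S^{2N+1}$ takes the value $-e_{N+1}$ at exactly one point, where all $u_i=\frac12$ and all $y_j=-1$. Write $y_j=-\exp(\sqrt{-1}\,\theta_j)$ near this point. The linear part of $\xi_i$ is $-\frac12(u_i-\frac12)-\frac{\sqrt{-1}}8\theta_i$, and that of the imaginary part of the last entry is $-\theta_0$. So the point is regular, and the map has degree $\pm1$. In particular $v_N\notin E_{N+1}(\Lambda_N)e_1$.

A completion of $v_N$ would clutch a bundle of rank $N+1$ on the suspension of $\BT$ whose top Chern class $c_{N+1}$ generates $H^{2N+2}$. Products vanish on a suspension, so $\ch_{N+1}=\pm c_{N+1}/N!$. But the Chern character is integral on $K^*(\BT)$, since this ring is generated by classes pulled back from circles. Hence $N!=1$.

$(iii)$ The class $[y_0]\cdot\prod_{i=1}^N([L_i]-1)\in K_1(\Lambda^0)$ has Chern character a generator of $H^{2N+1}(\BT)$. A matrix of size $N$ clutches a bundle of rank $N$ on the suspension. For such a bundle $c_{N+1}=0$, and so $\ch_{N+1}=0$.

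$(iv)$ Write $u=u_{N+1}$. By $(\ref{stab})(ii)$, $v_{N+1}=\varepsilon(u)e_1$ with $\varepsilon\in E_{N+2}(\Lambda_N[u])$. Since $v_{N+1}$ has the same value at $u=0$ and $u=1$,
$$\varepsilon(1)^{-1}\varepsilon(0)=\begin{pmatrix}1&*\\0&M\end{pmatrix}$$
with $M\in\GL_{N+1}(\Lambda_N)$ stably elementary. Suppose that $M$ is elementary. Then there is $\eta\in\GL_{N+2}(\Lambda_N[u])$ with $\eta e_1=e_1$, $\eta(0)=I$ and $\eta(1)=\varepsilon(1)^{-1}\varepsilon(0)$. The matrix $\varepsilon\eta$ has the same value at $0$ and $1$, so it lies in $\GL_{N+2}(\Lambda_{N+1})$. Its first column is $v_{N+1}$, which contradicts $(ii)$.
\end{proof}

\begin{theorem}\label{sharp}
Let $d\geq1$ and $l,m,n\geq0$. There are an affine $k$-domain $A$ of dimension $d$ and a ring $R$ of type $A\{d,l,m,n\}$ with the following properties.

$(i)$ Some projective $R$-module of rank $\delta$ has no unimodular element.

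$(ii)$ $\EL^1(R\oplus R^\delta)$ is not transitive on $\Um(R\oplus R^\delta)$. If $\delta\geq2$, then $R^\delta$ is not cancellative.

$(iii)$ $\Phi_\delta$ is not surjective and $\Phi_{\delta+1}$ is not injective.
\end{theorem}

\begin{proof}
The properties in (\ref{nodal}) pass from $\Lambda_\delta$ to every ring which has $\Lambda_\delta$ as a retract. Take all $f_i=1$, so that $C_n$ is a retract of $R$. It suffices to make $\Lambda_\delta$ a retract of $C_n$. If $n=0$, take $A=\Lambda_d$.

Let $n\geq1$, so that $\delta=d+n-1$. Inside $k[u_1,\ldots,u_\delta,s]$, put
$$A=k[w_i,\,u_iw_i:n<i\leq\delta][s],\qquad T_i=su_i\quad(1\leq i\leq n).$$
Then $\dim A=d$, and the $T_i$ are algebraically independent over $A$. For $i\leq n$,
$$w_i=\frac{sT_i(s-T_i)}{s^3},\qquad u_iw_i=\frac{T_i^2(s-T_i)}{s^3}.$$
So $C_n=A[T_i,w_i,u_iw_i:1\leq i\leq n]$ is as in (\ref{type}), with $h_i=s^3$. It equals $\Lambda_\delta[s,su_1,\ldots,su_n]$, and setting $s=0$ is a retraction of it onto $\Lambda_\delta$.
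\end{proof}

Theorems (\ref{many}) and (\ref{sharp}) prove Theorem B. If $d\geq1$ and $n\geq2$, then $\delta\geq\max\{2,d+1\}$, so both parts of the question of Dhorajia and Keshari have a negative answer. In all other cases $\delta=d$, and both answers are positive. The smallest counterexample has $A=k[s]$, $n=2$ and modules of rank two.

\end{document}
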